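\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{tmmain}{Main Theorem}
\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\pagestyle{plain}
\title{Congruence exponents of modular abelian varieties obey a square-root bound}
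\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a newform quotient of $J_0(N)$ of any dimension, the ratio of the congruence exponent to the modular exponent has $p$-adic valuation at most $\frac12\ord_p(N)+O(1)$. Up to the additive constant, this is the inequality that Agashe, Ribet, and Stein conjectured for elliptic curves. We deduce it from a bound on the saturation of the Hecke algebra, and for $p\ge\max(5,\ord_p N)$ and $p^3\mid N$ that bound is best possible. The key fact is that, modulo oldforms, an integral cusp form has only about half the expected denominator as a N\'eron differential.
\end{abstract}

\maketitle

This paper bounds the gap between two integers attached to a modular abelian variety, and we begin with their definitions. Let $\T$ be the ring generated by all the Hecke operators on $J_0(N)$, and let $\T'=(\T\otimes\Q)\cap\End(J_0(N))$ be its saturation. An idempotent $e\in\T\otimes\Q$ cuts out an optimal quotient $A$ of $J_0(N)$, the basic example being the quotient attached to a newform. The modular exponent $m_A$ and the congruence exponent $r_A$ are the least positive integers such that
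\[
 m_A\,e\in\T', \qquad r_A\,e\in\T .
\]
Equivalently, $m_A$ is the exponent of the kernel of the natural polarization $A^\vee\to A$, and $r_A$ is the exponent of the module of congruences between the integral cusp forms fixed by $e$ and those killed by $e$. For an elliptic curve they are the modular degree and the congruence number.

Agashe--Ribet--Stein showed that, for a newform quotient, the integer $r_A/m_A$ is prime to $p$ unless $p^2\mid N$ \cite[Theorem~3.6]{ars}. They left the remaining primes open, and when $A$ is an elliptic curve they conjectured \cite[Conjecture~2.2]{ars} that
\begin{equation}\label{Eqn: ARS}
 \ord_p(r_A/m_A)\le \tfrac12\ord_p(N).
\end{equation}
The conductor of an elliptic curve has $\ord_p(N)\le 8$, so it is in higher dimension, where $\ord_p(N)$ is unbounded, that the coefficient $\frac12$ is really tested. We show that it is the correct coefficient. Call an element of $\T\otimes\Q$ \emph{$p$-new} if it kills the $p$-old forms, and call $A$ $p$-new if $e$ is. Newform quotients are $p$-new. Set
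\[
 c(p,n)=\begin{cases}
 0 & \text{if } p\ge\max(5,n),\\
 1 & \text{if } 5\le p<n,\\
 2 & \text{if } p=3,\\
 6 & \text{if } p=2.
 \end{cases}
\]

\begin{tmmain}[Square-root bound]
Suppose that $n=\ord_p(N)\ge2$.
\begin{enumerate}
\item The order in $\T'/\T$ of a $p$-new element of $\T'$ has $p$-adic valuation at most $\lceil n/2\rceil+c(p,n)$. In particular, every $p$-new optimal quotient $A$ of $J_0(N)$ satisfies
\[
 \ord_p(r_A/m_A)\le\lceil n/2\rceil+c(p,n).
\]
\item If $p\ge5$, $n\ge3$, and $N=64p^n$, then some $p$-new element of $\T'$ has order divisible by $p^{\lceil n/2\rceil}$ in $\T'/\T$, and some $p$-new optimal quotient $A$ has $\ord_p(r_A/m_A)\ge\lfloor n/2\rfloor-1$.
\end{enumerate}
\end{tmmain}

The two parts are Corollary~\ref{Co: Bound} and Proposition~\ref{Prop: Sharp}. For $n\ge3$ and $p\ge\max(5,n)$ they determine exactly how badly the Hecke algebra can fail to be saturated on its $p$-new part: the worst exponent is $p^{\lceil n/2\rceil}$. If $p\ge\max(5,n)$ and $n$ is even, the first part is \eqref{Eqn: ARS} itself, in every dimension. When $N$ is a square, it gives $r_A/m_A\le N^{1/2+o(1)}$ for all newform quotients (Remark~\ref{Remark: Global}).

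We know of no earlier bound in terms of $n$ with coefficient smaller than $1$. Hamidi \cite{hamidi} bounds the local factors of $r_A/m_A$ by a defect measuring how far the Tate module is from being free over $\T$, rather than by a function of the level. The work closest to ours compares forms having integral $q$-expansion at $\infty$ with forms that are integral on a whole model of the modular curve. This was done with intersection theory by Deligne--Rapoport \cite[VII.3.20]{dr} and Edixhoven \cite[\S2]{edix06} when $n=1$, and by Conrad \cite{conrad} and Kling \cite{kling} at higher level. Estimates of that kind apply to all forms, so they cannot improve on $p^n$, which is the denominator of $h(p^nz)$ for a form $h$ of level $N/p^n$. \v{C}esnavi\v{c}ius--Neururer--Saha \cite{cns} obtain much stronger estimates for a single normalized newform. These do not control the lattice of integral forms, which exceeds the span of the newforms by precisely the congruences at issue.

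Our proof goes through the N\'eron model. An endomorphism of $J_0(N)$ preserves the lattice of N\'eron differentials, and it lies in $\T$ when it lies in $\T\otimes\Q$ and preserves integral $q$-expansions. A $p$-new endomorphism does not see oldforms, so the two lattices need only be compared modulo oldforms. After an auxiliary prime is added to the level, the model $X$ of $X_0(N)$ is regular at $p$, the N\'eron lattice is $H^0(X,\Omega)$ by a theorem of Raynaud, and we prove:

\begin{tmnl}[Comparison]
Modulo $p$-old forms, every cusp form with $p$-integral $q$-expansion lies in $p^{-\lceil n/2\rceil-c'}H^0(X,\Omega)$. Here $c'=0$ if $p\ge\max(5,n)$, $c'=1$ for the other odd primes, and $c'=4$ if $p=2$.
\end{tmnl}

This is Theorem~\ref{Theorem: Comparison}. To prove it, we cut a form into pieces according to the exponent of $q$ modulo $p^{\lfloor n/2\rfloor}$. At the cusp $0$, intersection theory bounds the denominator of each piece by about $p^n$. But at that cusp the pieces are Galois conjugates of one another, so their sum is a sum of traces from a wildly ramified cyclotomic field, and the trace gives back half of the denominator.

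We should say what is not proved. For elliptic curves we obtain \eqref{Eqn: ARS} only at $p\ge5$, since at $2$ and $3$ our constants are too large. We do not know whether the constant $1$ is needed when $5\le p<n$, and the quotients in part (2) are not claimed to be simple.

\section*{Notation and conventions}

Throughout, $p$ is a prime, $N=p^nM$ with $p\nmid M$ and $n\ge2$, and
\[
 k=\lfloor n/2\rfloor,\qquad \kappa=\lceil n/2\rceil=n-k,\qquad \eps=\frac1{p-1}.
\]
We write $\phi$ for Euler's function, $\ee(x)=\exp(2\pi ix)$, $q=\ee(z)$, $\zeta_L=\ee(1/L)$, and $\sigma_d$ for the automorphism $\zeta\mapsto\zeta^d$ of a cyclotomic field. We fix an isomorphism $\C\cong\overline\Q_p$ and let $v$ be the resulting valuation, with $v(p)=1$. The \textbf{valuation} $v(h)$ of a modular form is the least valuation of its Fourier coefficients at $\infty$.

Forms have weight $2$ unless we say otherwise, and $(h|\gamma)(z)=\det(\gamma)(cz+d)^{-2}h(\gamma z)$. We set $\tau(x)=\mat1x01$ and $W_N=\mat0{-1}N0$. The space of cusp forms on $\Gamma_0(N)$ is $S(N)$, and $S(N,R)$ consists of those with coefficients in $R$. With $(Vh)(z)=h(pz)$, the \textbf{$p$-old forms} are $S(N/p)+VS(N/p)$.

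We use two standard facts. Since $p^2\mid N$, the operator $U_p$ maps $S(N)$ to $S(N/p)$ \cite[Lemma~7]{al}, so the series $g^\flat=g-VU_pg$, obtained by deleting the terms with exponent divisible by $p$, again lies in $S(N)$. And the pairing $(t,g)\mapsto a_1(tg)$ between $\T$ and $S(N,\Z)$ is perfect. Hence $\T\otimes\Q$ is its own commutant in $\End S(N,\Q)$, and an element of it lies in $\T\otimes\Z_{(p)}$ exactly when it preserves $S(N,\Z_{(p)})$.

\section{Denominators at the cusps}\label{Section: Cusps}

In this section we estimate the expansions at other cusps of a form that is integral at $\infty$. We first prove a general bound and then improve it for forms on $\Gamma_0(N)$ killed by $U_p$. Both steps use a formula of Shimura (see \cite[Theorem~3.3]{bn}): if $H$ is a form on $\Gamma(L)$ with rational coefficients and $\gamma=\mat abcd\in\SL_2(\Z)$, then $H|\gamma$ has coefficients in $\Q(\zeta_L)$ and
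\begin{equation}\label{Eqn: Shimura}
 \sigma_\lambda(H|\gamma)=H|\gamma_\lambda,\qquad\text{where }\gamma_\lambda\in\SL_2(\Z),\ \ \gamma_\lambda\equiv\mat a{\lambda b}{\lambda^{-1}c}d \pmod L.
\end{equation}

The degree argument of Deligne--Rapoport gives the next proposition with $2\eps$ in place of $\eps$. We need the sharper form.

\begin{pr}\label{Prop: General}
Let $H\ne0$ be a cusp form on a congruence subgroup that has rational coefficients and is invariant under $\mat10M1$, where $p\nmid M$. Then $v(H|\gamma)\ge v(H)-\eps$ for all $\gamma\in\SL_2(\Z)$.
\end{pr}

\begin{proof}
We can assume $v(H)=0$. Choose $m\ge1$ and a multiple $L\ge3$ of $M$, prime to $p$, such that $H$ is a form on $\Gamma(p^mL)$. Then $H$ is invariant under every matrix that is the identity modulo $L$ and lower unipotent modulo $p^m$.

We recall the Katz--Mazur model of $X(p^mL)$ over $\Z_p^{\mathrm{nr}}[\zeta_{p^m}]$ \cite[10.9, 13.7, 13.8]{km}. It is regular, and its special fiber is the reduced union of irreducible curves $I_z$ indexed by $z\in\mathbf P^1(\Z/p^m)$, each of degree $p^m\phi(p^m)$ over $X(L)_{\Fbar}$. There is one point above each of the $s$ supersingular points of $X(L)_{\Fbar}$. The curves $I_z$ all pass through these points and are otherwise disjoint. At each of these points $I_z$ and $I_{z'}$ meet with multiplicity $p^{2j(z,z')}$, where $j(z,z')$ is the largest $j$ with $z\equiv z'\pmod{p^j}$.

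If $\gamma$ has first column $(a,c)$, the cusp $\gamma\infty$ specializes to $I_z$ for $z=(a:c)$. The order along $I_z$ of $H$, viewed as a section of $\omega^{\otimes2}$, is $\phi(p^m)v(H|\gamma)$ \cite[VII.3.10]{dr}. Thus $u(z):=v(H|\gamma)$ depends only on $z$.

The Hasse invariant shows that $\omega$ has degree $\eps s$ on $X(L)_{\Fbar}$, so $\omega^{\otimes2}$ has degree $2\eps s\,p^m\phi(p^m)$ on $I_z$. The horizontal part of the divisor of $H$ contains the cusps and so meets $I_z$. Intersecting the divisor of $H$ with $I_z$ therefore gives
\begin{equation}\label{Eqn: Degree}
 \sum_{z'\ne z}p^{2j(z,z')-m}\bigl(u(z')-u(z)\bigr)<2\eps .
\end{equation}

Next we show that $u(a:c)$ depends only on $i=\min(v(a),m)$, and that its value $u_i$ satisfies
\begin{equation}\label{Eqn: Discrete}
 u_0=0,\qquad \phi(p^i)u_i\in\Z .
\end{equation}
For $i=0$ this follows from invariance under lower unipotent matrices. For $i\ge1$ take $\gamma=\mat{p^i}{-1}10$. If $\lambda\equiv1\pmod L$, then $\sigma_\lambda$ lies in the inertia group at $p$ and preserves $v$, so \eqref{Eqn: Shimura} gives $u(\lambda p^i:1)=u(p^i:1)$. If moreover $\lambda\equiv1\pmod{p^iL}$ and $y=(1-\lambda)/p^i$, then
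\[
 \gamma_\lambda\equiv\mat10{y/\lambda}1\,\gamma\,\tau(y)\pmod{p^mL},
\]
so $\sigma_\lambda(H|\gamma)=H|\gamma\tau(y)$. It follows that $\sigma_\lambda$ fixes the coefficients of $H|\gamma\tau(p^{-i})$. These coefficients therefore lie in $\Q(\zeta_{p^iL})$, and they differ from those of $H|\gamma$ by roots of unity. This proves \eqref{Eqn: Discrete}.

Choose $i$ with $u_i$ minimal, and suppose that $u_i<-\eps$. Apply \eqref{Eqn: Degree} to $z=(p^i:1)$. Every term is nonnegative, and for $j<i$ the points $z'=(a:c)$ with $v(a)=j$ have total weight $\phi(p^j)$. Hence
\begin{equation}\label{Eqn: Digits}
 \sum_{j=0}^{i-1}\phi(p^j)(u_j-u_i)<2\eps .
\end{equation}
Put $x=-(p-1)u_i>1$. By \eqref{Eqn: Discrete} we can write $x=\sum_{l=0}^{i-1}d_lp^{-l}$ with integers $d_l\ge0$, where $d_l<p$ for $l\ge1$. Since $x>1$, we have $\sum d_l\ge2$. The term $j=0$ of \eqref{Eqn: Digits} is $\eps x$. For $j\ge1$ the $j$-th term is nonnegative and congruent to $p^{j-1}x$ modulo $\Z$, so it is at least $\sum_{l\ge j}d_lp^{j-1-l}$. The left side of \eqref{Eqn: Digits} is thus at least
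\[
 \sum_l d_l\Bigl(\eps p^{-l}+\sum_{j=1}^lp^{j-1-l}\Bigr)=\eps\sum_ld_l\ge2\eps,
\]
a contradiction.
\end{proof}

\begin{co}\label{Co: GammaOne}
Let $h$ be a cusp form on $\Gamma_1(N)$ with coefficients in $\Z_{(p)}$. If $\gamma\in\SL_2(\Z)$ has lower left entry $c$ and $b=\min(v(c),n)$, then $v(h|\gamma)\ge-2(n-b)-\eps$. Moreover $v(h|W_N)\ge-n-\eps$.
\end{co}

\begin{proof}
Proposition~\ref{Prop: General} applies to $H(z)=h(z/p^n)$, and $h=p^{-n}H|\mat{p^n}001$. Write $\mat{p^n}001\gamma=\gamma'\mat{p^b}{*}0{p^{n-b}}$ with $\gamma'\in\SL_2(\Z)$. The last matrix changes valuations by $2b-n$, and the first claim follows. For the second, use $W_N=\mat0{-1}10\mat N001$.
\end{proof}

Now let $g=\sum a_jq^j\in S(N,\Q)$. For $y\in\Z/p^k$ and $x\in p^{-k}\Z/\Z$, put
\[
 g_y=\sum_{j\equiv y\ (p^k)}a_jq^j,\qquad c_y=g_y|W_N,\qquad G(x)=g|\tau(x)W_N=\sum_y\ee(xy)\,c_y .
\]

\begin{lm}\label{Lemma: Conjugates}
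Each $g_y$ is a cusp form on $\Gamma_1(N)$. The series $c_y$ has coefficients in $\Q(\zeta_{p^k})$, and
\[
 \sigma_d(c_y)=c_{d^2y},\qquad \sigma_d(G(x))=G(d^{-1}x).
\]
\end{lm}

\begin{proof}
Let $\gamma\in\Gamma_0(N)$ have lower right entry $d$. Because $p^{2k}\mid N$, multiplying out as in \cite[Proposition~3.64]{shimura71} gives
\begin{equation}\label{Eqn: Commute}
 \tau(x)\,\gamma\,\tau(-d^2x)\in\Gamma_0(N)\qquad(x\in p^{-k}\Z).
\end{equation}
Since $g_y=p^{-k}\sum_x\ee(-xy)\,g|\tau(x)$, we get $g_y|\gamma=g_{d^{-2}y}$, which proves the first claim. For $w=\mat0{-1}10$ we have $w_\lambda\equiv\mat\lambda00{\lambda^{-1}}w\pmod N$, so \eqref{Eqn: Shimura} gives $\sigma_\lambda(g_y|w)=g_{\lambda^2y}|w$. The other claims follow.
\end{proof}

\begin{pr}\label{Prop: Trace}
Suppose that $g\in S(N,\Z_{(p)})$ and $U_pg=0$.
\begin{enumerate}
\item If $p$ is odd, then $v(G(0))\ge-\kappa-1$ and $v(G(1/p)-G(0))\ge-\kappa-1+\eps$. For $2\le b\le k$ we have $v(G(p^{-b}))\ge-\kappa-b+1-\eps$.
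\item If $p=2$, then $v(G(2^{-b}))\ge-\kappa-1-\max(b,3)$ for $0\le b\le k$.
\end{enumerate}
\end{pr}

\begin{proof}
Here $c_y=0$ unless $y$ is a unit, and $v(c_y)\ge-n-\eps$ by Corollary~\ref{Co: GammaOne}. For $1\le r\le k$ and $u\in\Z$, consider the operator
\[
 \Sigma_{r,u}=\sum_{\substack{d\bmod p^k\\ d\equiv1\ (p^r)}}\ee\bigl(u(d-1)/p^k\bigr)\,\sigma_d
\]
on $\Q(\zeta_{p^k})$. By orthogonality of characters, it multiplies each power of $\zeta_{p^k}$ by $0$ or by $p^{k-r}$. It is linear over $\Q(\zeta_p)$, and this field contains an element of valuation $-n-\eps$. Therefore
\begin{equation}\label{Eqn: Gain}
 v(\Sigma_{r,u}\,c_y)\ge k-r-n-\eps=-\kappa-r-\eps .
\end{equation}

Let $p$ be odd, so that $d\mapsto d^2y$ is a bijection from the index set of $\Sigma_{r,u}$ to the class of $y$ modulo $p^r$. If $2\le b\le k$, take $r=b-1$. Then $\ee(d^2y/p^b)=\ee(y/p^b)\,\ee(2y(d-1)/p^b)$. By Lemma~\ref{Lemma: Conjugates}, the class of $y$ contributes $\ee(y/p^b)\,\Sigma_{r,u}\,c_y$ to $G(p^{-b})$, with $u=2yp^{k-b}$. The bound for $G(p^{-b})$ is now \eqref{Eqn: Gain}.

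For the other two bounds, let $c'_y=\Sigma_{1,0}\,c_y$ be the sum of the $c_{y'}$ with $y'\equiv y\pmod p$. Its valuation is at least $-\kappa-1-\eps$. Its coefficients are fixed by $\sigma_d$ for $d\equiv\pm1\pmod p$, so they lie in the real subfield of $\Q(\zeta_p)$. The value group of that field is $2\eps\Z$, which contains $\Z$, so in fact $v(c'_y)\ge-\kappa-1$. The bounds follow because $G(0)=\sum c'_y$ and $G(1/p)-G(0)=\sum(\zeta_p^y-1)c'_y$, both sums being over $y$ modulo $p$.

Let $p=2$. If $k\le3$, the claim follows from $v(c_y)\ge-n-1$. Otherwise put $b'=\max(b,3)$. By Lemma~\ref{Lemma: Conjugates}, $c_y$ has coefficients in $\Q(\zeta_{2^{k-1}})$. Squaring maps $1+2^{b'-1}\Z$ modulo $2^{k-1}$ bijectively onto $1+2^{b'}\Z$ modulo $2^k$. So the sum of the $c_{y'}$ over the class of $y$ modulo $2^{b'}$ is the trace of $c_y$ from $\Q(\zeta_{2^{k-1}})$ to $\Q(\zeta_{2^{b'-1}})$. As above, this trace has valuation at least $k-b'-n-1$, and $\ee(y'/2^b)$ is constant on the class.
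\end{proof}

\section{Comparison with the N\'eron lattice}\label{Section: Comparison}

We now turn the estimates of Section~\ref{Section: Cusps} into the comparison theorem. Let $R$ be the ring of integers of the maximal unramified extension of $\Q_p$, and let $X$ be the Katz--Mazur model of $X_0(N)$ over $R$. Throughout this section we assume the following hypothesis, which is removed in Section~\ref{Section: Bound}.

\begin{hypothesis}\label{Hypothesis}
$M$ is divisible by a prime $\ell\equiv11\pmod{12}$.
\end{hypothesis}

An automorphism of order $3$, $4$, or $6$ of an elliptic curve preserves no subgroup of order $\ell$, so the pairs classified by $X$ have only the automorphisms $\pm1$. Consequently $X$ is regular, and its special fiber has the following description (\cite[13.4]{km}, \cite[\S1]{edix90}). It is
\[
 F=\sum_{b=0}^nF_b,\qquad F_b=\phi(p^{\min(b,n-b)})\,C_b,
\]
where $C_b\cong X_0(M)_{\Fbar}$ contains the specialization of the cusp $1/p^b$. The components all pass through every supersingular point $P$ and are otherwise disjoint. At $P$ they are cut out by $x-y^{p^n}$, by $(x^{p^{b-1}}-y^{p^{n-b-1}})^{p-1}$ for $0<b<n$, and by $x^{p^n}-y$. Hence
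\begin{equation}\label{Eqn: Intersect}
 (F_b\cdot F_{b'})_P=\phi(p^b)\,\phi(p^{n-b'})\qquad(b<b').
\end{equation}

Let $\Omega$ be the dualizing sheaf of $X/R$. Since $X$ is regular and $F$ has a component of multiplicity one, theorems of Raynaud show that $H^1(X,\calO)$ is free and that $\operatorname{Pic}^0(X/R)$ is the identity component of the N\'eron model of $J_0(N)$ (\cite{raynaud}, \cite[\S\S9.1, 9.5]{blr}). By duality, $H^1(X,\Omega)$ is torsion-free and $H^0(X,\Omega)$ is the lattice of N\'eron differentials.

For $g\in S(N,R[1/p])$, let $\nu_b(g)$ be the order along $C_b$ of the rational section $g\,dq/q$ of $\Omega$, divided by the multiplicity of $C_b$. Thus $g\in H^0(X,\Omega)$ exactly when every $\nu_b(g)\ge0$. With $\gamma_b=\mat10{p^b}1$,
\begin{equation}\label{Eqn: Order}
 \nu_b(g)=v(g|\gamma_b)+n-b-\begin{cases}\eps&\text{if }0<b<n,\\0&\text{if }b=0,n.\end{cases}
\end{equation}
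This computation is in \cite[\S5]{cns}, and we recall the reason. Put $a=\min(b,n-b)$. The completion of $X$ at the specialization of the cusp $1/p^b$ is $R[\zeta_{p^a}][[Q]]$, where $Q$ is a root of unity times $q^{1/w}$ and the width $w$ has valuation $n-b-a$ \cite[\S1.2]{edix90}. There $\Omega$ is generated by $dQ$ times the inverse different of $R[\zeta_{p^a}]$, the different has valuation $a-\eps$ when $a\ge1$, and the section is $w\,(g|\gamma_b)\,dQ/Q$.

The matrix $\tau(p^{-b})W_N$ is $\gamma_b$ times an upper triangular matrix with diagonal $(N/p^b,p^b)$. So \eqref{Eqn: Order} can also be written as
\begin{equation}\label{Eqn: OrderTwo}
 \nu_0(g)=v(g|W_N),\qquad \nu_b(g)=v(g|\tau(p^{-b})W_N)+b-\eps\quad(0<b<n).
\end{equation}

\begin{pr}\label{Prop: Orders}
Suppose that $g\in S(N,\Z_{(p)})$ and $U_pg=0$. If $p$ is odd, then
\[
 \nu_0(g)\ge-\kappa-1,\qquad \nu_1(g)\ge-\kappa-\eps,\qquad \nu_b(g)\ge-\kappa+1-2\eps\quad(b\ge2).
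\]
If $p=2$, then $\nu_b(g)\ge-\kappa-4$ for all $b$.
\end{pr}

\begin{proof}
For $b\le k$, combine Proposition~\ref{Prop: Trace} with \eqref{Eqn: OrderTwo}. For $b>k$, Corollary~\ref{Co: GammaOne} and \eqref{Eqn: Order} give $\nu_b(g)\ge-(n-b)-2\eps\ge-\kappa+1-2\eps$.
\end{proof}

For odd $p$ only $C_0$ and $C_1$ stand in the way of the bound $-\kappa$, and we deal with them by subtracting an oldform. Let $Y$ be the model of $X_0(N/p)$ over $R$, and put $m=n-1$. The description above, up to and including \eqref{Eqn: Order}, holds for $Y$ with $m$ in place of $n$.

Let $\beta\colon X\to Y$ be induced by $z\mapsto pz$, so that $\beta^*h=pVh$. The involutions $W_N$ and $W_{N/p}$ carry $\beta$ to the forgetful map and $C_0$ to the component through $\infty$. Hence $\beta$ identifies the component $C_0$ of $X$ with that of $Y$. A form $g$ with $\nu_0(g)\ge0$ restricts to a rational differential $\overline g$ on $C_0$, and $\overline{\beta^*h}=\overline h$.

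\begin{lm}\label{Lemma: Lift}
Suppose that $p\ge\max(5,n)$. Let $\alpha$ be a differential on $C_0$ whose only poles are supersingular and have order at most $2\eps p^{m-1}$. Then $\alpha=\overline h$ for some $h\in H^0(Y,\Omega)$.
\end{lm}

\begin{proof}
All divisors in this proof are on $Y$. Put $u_0=0$, $u_b=b+\eps$ for $0<b<m$, and $u_m=m+2\eps$, and consider the $\Q$-divisor $\Delta=u_m^{-1}\sum u_bF_b$. For $0<b<m$ we have
\[
 \sum_{j<b}\phi(p^j)(u_b-u_j)=\eps p^b,\qquad \sum_{j>b}\phi(p^{m-j})(u_j-u_b)=\eps p^{m-b}.
\]
Together with \eqref{Eqn: Intersect} and $F\cdot C_b=0$, this gives $\Delta\cdot C_b=0$ for $0<b<m$.

Let $Z=\lceil\Delta\rceil$. Then $Z\le F-C_0$, and $C_m$ has coefficient $1$ in $Z$. We claim that $Z\ge2\eps(F-C_0)$. This is clear along $C_m$. If $m>1$, the coefficient of $C_1$ in $\Delta$ is $p/(m+2\eps)>1$, so its coefficient in $Z$ is at least $2=2\eps(p-1)$. For $2\le b<m$ we have
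\[
 \frac{u_b}{u_m}\ge\frac{2+\eps}{p-1+2\eps}=\eps\,\frac{2+\eps}{1+2\eps^2}\ge2\eps,
\]
because $\eps\le1/4$. This proves the claim. Since $((F-C_0)\cdot C_0)_P=p^{m-1}$, it follows that $\alpha$ is a section of $\omega_{C_0}(Z)$, where $\omega_{C_0}$ is the canonical sheaf.

Next we show that $H^0(Z,\calO_Z)=\Fbar$, following Ramanujam's argument for numerically connected divisors. If not, some nonzero function on $Z$ vanishes on $C_m$. Let $Z_1$ be a maximal divisor with $C_m\le Z_1<Z$ on which it vanishes. For each component $C$ of $Z-Z_1$, the function gives a nonzero section of $\calO(-Z_1)|_C$, so $Z_1\cdot C\le0$. These components are among the $C_b$ with $0<b<m$, and they are exactly the ones with negative coefficient in $Z_1-\Delta$. Write $Z_1-\Delta=D_+-D_-$ with $D_\pm$ effective and without common components. Then $(Z_1-\Delta)\cdot D_-\le0$. On the other hand, $D_-$ is nonzero and omits $C_0$, so $D_+\cdot D_--D_-^2>0$. This is a contradiction.

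Now consider the exact sequences of dualizing sheaves
\begin{gather*}
 0\to\omega_Z\to\omega_{Z+C_0}\to\omega_{C_0}(Z)\to0,\\
 0\to\Omega\to\Omega(Z+C_0)\to\omega_{Z+C_0}\to0 .
\end{gather*}
The map $H^1(\omega_Z)\to H^1(\omega_{Z+C_0})$ is dual to the surjection $H^0(\calO_{Z+C_0})\to H^0(\calO_Z)$, so it is injective. Hence $\alpha$ lifts to a section of $\omega_{Z+C_0}$. Since $H^1(Y,\Omega)$ is torsion-free, it lifts further to a section $h'$ of $\Omega(Z+C_0)$. Because $Z+C_0\le F$ and $p$ is an equation for $C_0$ at its generic point, $h=ph'$ is the required form.
\end{proof}

\begin{tm}[Comparison]\label{Theorem: Comparison}
Under Hypothesis~\ref{Hypothesis},
\[
 S(N,\Z_{(p)})\subset p^{-\kappa-c'}H^0(X,\Omega)+VS(N/p),
\]
where $c'=0$ if $p\ge\max(5,n)$, $c'=1$ for the other odd primes, and $c'=4$ if $p=2$.
\end{tm}

\begin{proof}
Let $g\in S(N,\Z_{(p)})$. Replacing $g$ with $g^\flat$, we can assume $U_pg=0$. The cases $c'=1$ and $c'=4$ then follow from Proposition~\ref{Prop: Orders}.

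Suppose that $p\ge\max(5,n)$, and put $g'=p^{\kappa+1}g$. Then $\nu_0(g')\ge0$, $\nu_1(g')\ge1-\eps$, and $\nu_b(g')\ge2-2\eps$ for $b\ge2$. By adjunction $\Omega|_{C_0}=\omega_{C_0}(F-C_0)$. So $\overline{g'}$ has poles only at supersingular points, and by \eqref{Eqn: Intersect} their order is at most
\[
 \sum_{b=1}^n(1-\nu_b(g'))\,\phi(p^{n-b})\le\eps\,\phi(p^{n-1})+(2\eps-1)p^{n-2}=2\eps p^{n-2}.
\]
Lemma~\ref{Lemma: Lift} provides $h\in H^0(Y,\Omega)$ with $\overline h=\overline{g'}$. It is enough to show that $g''=g'-\beta^*h$ has $\nu_b(g'')\ge1$ for every $b$.

For $b=0$ this holds because $\overline{g''}=0$ and $C_0$ has multiplicity one. For $b=1$, note that $\beta^*h$ is invariant under $\tau(1/p)$, so
\[
 g''|\tau(1/p)W_N=g''|W_N+p^{\kappa+1}\bigl(G(1/p)-G(0)\bigr).
\]
The right side has valuation at least $\eps$ by Proposition~\ref{Prop: Trace}, and \eqref{Eqn: OrderTwo} gives $\nu_1(g'')\ge1$. For $b\ge2$, the identity $\mat p001\gamma_b=\gamma_{b-1}\mat p001$ and \eqref{Eqn: Order} give $\nu_b(\beta^*h)=\nu_{b-1}(h)+1\ge1$, and $\nu_b(g')\ge1$ as well.
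\end{proof}

\section{The square-root bound for optimal quotients}\label{Section: Bound}

In this last section we deduce the first part of the Main Theorem from Theorem~\ref{Theorem: Comparison}, and we prove the second part by computing with a product of theta series. Hypothesis~\ref{Hypothesis} is no longer assumed.

\subsection{Proof of the bound}

\begin{co}[Square-root bound]\label{Co: Bound}
If $t\in\T'$ is $p$-new, then $p^{\kappa+c(p,n)}t\in\T\otimes\Z_{(p)}$. If $A$ is a $p$-new optimal quotient, then $\ord_p(r_A/m_A)\le\kappa+c(p,n)$.
\end{co}

\begin{proof}
Choose a prime $\ell\nmid N$ with $\ell\equiv11\pmod{72}$ and, if $p\ge5$, with $\ell\not\equiv-1\pmod p$. Then $c(p,n)=c'+v(\ell+1)$, and the level $N\ell$ satisfies Hypothesis~\ref{Hypothesis}. Let $\pi\colon X_0(N\ell)\to X_0(N)$ be the forgetful map, which has degree $\ell+1$.

The operator $\widetilde t=\pi^*t\,\pi_*$ on $S(N\ell)$ comes from an endomorphism of $J_0(N\ell)$ over $\Q$. By the N\'eron mapping property it preserves the N\'eron lattice, which is contained in $S(N\ell,R)$. It kills $VS(N\ell/p)$, because the trace $\pi_*$ carries this space into $VS(N/p)$. Theorem~\ref{Theorem: Comparison} now shows that $(\ell+1)tg=\widetilde tg$ has valuation at least $-\kappa-c'$ for every $g\in S(N,\Z_{(p)})$. So $p^{\kappa+c(p,n)}t$ preserves $S(N,\Z_{(p)})$, and the first claim follows. The second is the case $t=m_Ae$, whose order in $\T'/\T$ is $r_A/m_A$.
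\end{proof}

\begin{rmk}\label{Remark: Global}
Write $n_p=\ord_p(N)$. Combining the corollary with \cite[Theorem~3.6]{ars} shows that, for a newform quotient $A$,
\[
 \frac{r_A}{m_A}\quad\text{divides}\quad 2^6\,3^2\prod_{p^2\mid N}p^{\lceil n_p/2\rceil}\prod_{5\le p<n_p}p .
\]
The last product is $N^{o(1)}$, since $p^p\mid N$ for each of its primes.
\end{rmk}

\subsection{Sharpness}

\begin{pr}\label{Prop: Sharp}
Let $p\ge5$, $n\ge3$, and $N=64p^n$. Some $p$-new $t\in\T'$ has order divisible by $p^\kappa$ in $\T'/\T$, and some $p$-new optimal quotient $A$ has $\ord_p(r_A/m_A)\ge k-1$.
\end{pr}

\begin{proof}
We construct a test form, then the endomorphism, and then the quotient. Characters modulo $p$, including the principal one, are extended by zero. For such a character $\psi$, put $\gs(\psi)=\sum_x\psi(x)\ee(x/p)$ and $R_\psi(\sum a_jq^j)=\sum\psi(j)a_jq^j$. We let Atkin--Lehner involutions act on the left. The involution $W_{64}$ preserves the component through $\infty$ in characteristic $p$, and hence preserves $v$.

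\emph{The test form.} Let $\xi=\xi_2\xi_p$ be the primitive character of $\Q(\sqrt{p^n})$, factored into its parts at $2$ and $p$. It is even, of conductor $1$, $p$, or $4p$. Put
\[
 g(z)=\Bigl(\sum_{a\in\Z}\xi(a)q^{a^2}\Bigr)\,\eta(8p^nz)^3 .
\]
The two factors have level dividing $N$, character $\xi$, and weights $1/2$ and $3/2$, and the second is cuspidal \cite[Propositions~1.3 and~2.2]{shimura73}. So $g\in S(N,\Z)$. The twist $R_\psi g$ is given by the same formula with $\xi\psi^2$ in place of $\xi$. Poisson summation and the functional equation of $\eta$ give
\[
 W_NR_\psi g=-2p^{-n/2}\,\eta(8z)^3\sum_{j\in\Z}\Bigl(\frac1{4p}\sum_{a\bmod4p}\xi(a)\psi(a)^2\,\ee\Bigl(\frac{aj}{4p}\Bigr)\Bigr)q^{p^{n-2}j^2}.
\]
By the Chinese remainder theorem, the least valuation of the bracket is $v(\gs(\xi_p\psi^2))-1$. The sum over $j$ is a series in $q^p$ because $n\ge3$, and $\eta(8z)^3=q+\cdots$ is integral. Hence, for any character $\psi'$ modulo $p$,
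\begin{equation}\label{Eqn: Test}
 v(R_{\psi'}W_NR_\psi g)=-\frac n2-1+v(\gs(\xi_p\psi^2)).
\end{equation}

\emph{The endomorphism.} For $\lambda\in(\Z/p)^\times$ and $h\in S(N)$, put
\[
 t_\lambda h=W_{64}\sum_{xx'=\lambda}h\,|\,\tau(x/p)\,W_N\,\tau(x'/p).
\]
By \eqref{Eqn: Commute}, right multiplication by an element of $\Gamma_0(N)$ with lower right entry $d$ permutes the cosets $\Gamma_0(N)\tau(x/p)W_N\tau(x'/p)$ through $(x,x')\mapsto(d^{-2}x,d^2x')$. So $t_\lambda$ is induced by a correspondence on $X_0(N)$. It preserves $S(N,\Q)$ by the last formula of Lemma~\ref{Lemma: Conjugates}, so it comes from an endomorphism of $J_0(N)$ defined over $\Q$. For $\psi$ nonprincipal,
\[
 t_\psi:=\sum_\lambda\psi(\lambda)^{-1}(t_\lambda-t_1)=\gs(\psi^{-1})^2\,W_{64}R_\psi W_NR_\psi ,
\]
and these operators have the same span as the $t_\lambda-t_1$.

We check that $t_\psi$ kills the $p$-old forms and commutes with $\T$. It clearly kills $VS(N/p)$. If $h\in S(N/p)$, then $R_\psi h$ has level $N/p$ because $p^2\mid N/p$. So $W_NR_\psi h$ is a series in $q^p$, and $t_\psi h=0$. It follows that $t_\psi U_p=0$, and $U_pt_\psi=0$ because $U_p$ commutes with $W_{64}$. For a prime $r\ne p$, on cusp forms for $\Gamma_0(N)\cap\Gamma_1(p)$ we have
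\[
 T_rR_\psi=\psi(r)R_\psi T_r,\qquad T_r^*R_\psi=\psi(r)^{-1}R_\psi T_r^*,\qquad T_r^*W_N=W_NT_r .
\]
Here $*$ is the Petersson adjoint, and the second identity follows from the first because $R_\psi^*=R_{\psi^{-1}}$. On $S(N)$ we also have $T_rW_{64}=W_{64}T_r^*$. So $t_\psi$ commutes with $T_r$. We conclude that each $t_\lambda-t_1$ is a $p$-new element of $\T'$.

Take $\psi$ to be the Teichm\"uller character. Stickelberger's theorem states that $v(\gs(\psi^{-a}))=a\eps$ for $0\le a\le p-2$ \cite[Proposition~6.13]{washington}. So $v(\gs(\psi^{-1}))=\eps$, while $v(\gs(\xi_p\psi^2))$ equals $1-2\eps$ for $n$ even and $\frac12-2\eps$ for $n$ odd. In both cases \eqref{Eqn: Test} gives $v(t_\psi g)=-\kappa$. Hence $v((t_\lambda-t_1)g)\le-\kappa$ for some $\lambda$, and $t=t_\lambda-t_1$ has order divisible by $p^\kappa$.

\emph{The quotient.} The orthogonal projections of $S(N)$ onto $VS(N/p)$ and $S(N/p)$ are $P=VU_p=p^{-1}\beta^*\beta_*$ and $P'=W_NPW_N$. Since $n\ge3$, $P$ preserves $S(N/p)$, so $P$ and $P'$ commute. Thus $(1-P)(1-P')$ is the projection onto the $p$-new subspace, on which $U_p=0$. The idempotents
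\[
 e_\pm=\tfrac12(1-P)(1-P')(1\pm W_{p^n})
\]
are rational and commute with $\T$, so they are $p$-new elements of $\T\otimes\Q$. Both satisfy $2p^2e_\pm\in\T'$. On the other hand,
\[
 W_{64}(e_+-e_-)g=(1-P)W_N(1-P)g,
\]
and this has valuation $-k-1$, by \eqref{Eqn: Test} with $\psi$ and $\psi'$ principal. So for one choice of sign the quotient $A$ cut out by $e_\pm$ has $p^{k+1}\mid r_A$, while $m_A\mid2p^2$.
\end{proof}

\begin{rmk}
For even $n$, the last computation shows that $\nu_0(g^\flat)=-\kappa-1$. The bound on $\nu_0$ in Proposition~\ref{Prop: Orders} is therefore attained, and the further oldform supplied by Lemma~\ref{Lemma: Lift} is needed to reach the exponent $\kappa$.
\end{rmk}

\end{document}
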